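\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\fav}{\operatorname{fav}}

\title{A Sharp Connectivity Threshold For Almost Envy-Free Graph Division}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In connected fair division, the goods are the vertices of a graph and every agent must receive a connected bundle. Bil\`o et al.\ and Igarashi proved that envy-freeness up to one good (EF1) can always be achieved when the graph has a Hamiltonian path. Bil\`o et al.\ also showed that two agents can always divide a 2-connected graph in this way, and asked which graphs without a Hamiltonian path offer a guarantee to three or more agents.

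We determine how much vertex connectivity is needed to bound envy, for every number of agents. Every $n$-connected graph has a connected allocation among $n$ agents with arbitrary monotone valuations that is envy-free up to two goods. The allocation can be made EF1 if $n\le 3$, or if all agents but one share a valuation. On $(n-1)$-connected graphs, envy cannot be bounded by any constant number of goods. The proof parallels the parity argument behind Zeng's characterization of strongly EFX orientable graphs, with Lov\'asz's homological method taking the place of Tutte's cycle space theorem.
\end{abstract}

\noindent{\bf AI Disclaimer:} This manuscript and its proofs were produced by an AI system.

\section{Introduction}

When offices are divided among departments, or towns among districts, a bundle is useful only if it is in one piece. Bouveret et al.\ \cite{BCEIP} modeled this by taking the goods to be the vertices of a graph $G$. An allocation among $n$ agents is then a partition $V(G)=X_1\sqcup\dots\sqcup X_n$ in which every bundle $X_i$ induces a connected subgraph. Agent $i$ evaluates bundles with a monotone function $f_i:2^{V(G)}\to\mathbb{R}_{\ge0}$.

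Since goods cannot be split, some envy is unavoidable. The usual remedy is \emph{envy-freeness up to $k$ goods} (EF$k$): any envy toward a bundle must disappear after at most $k$ goods are removed from it. On a graph, one also asks that the rest of the bundle stay connected. Without connectivity, EF1 is always achievable \cite{LMMS}. With connectivity the answer depends on the graph, and a star with many leaves already defeats EF$k$ for two agents.

Bil\`o et al.\ \cite{Bilo} characterized the graphs on which two agents can always achieve EF1, a class that includes all 2-connected graphs. For graphs with a Hamiltonian path, called \emph{traceable}, they proved EF2 for any number of agents, and Igarashi \cite{Igarashi} improved this to EF1. Bil\`o et al.\ posed the problem of finding non-traceable classes that work for three or more agents. Igarashi and Zwicker \cite{IZ} found such classes for three agents, notably the subdivisions of one three-vertex multigraph. In 2024, Chen and Zwicker \cite{CZ} noted that for four or more agents, nothing positive was known beyond traceable graphs and a few very small ones.

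The two-agent result suggests asking whether high connectivity is enough for more agents. We show that it is, and we find the exact amount required. Note that an $n$-connected graph need not be traceable, as $K_{n,n+2}$ shows.

\begin{theorem}\label{thm:intro}
Let $n\ge2$, and consider $n$ agents with monotone valuations.
\begin{enumerate}
\item Every $n$-connected graph has a connected EF2 allocation.
\item If $n\le3$, or if $n-1$ of the agents have the same valuation, then every $n$-connected graph has a connected EF1 allocation.
\item For every $k$, there is an $(n-1)$-connected graph with no connected EF$k$ allocation, even when every agent values every good at $1$.
\end{enumerate}
\end{theorem}

So the connectivity threshold for EF$k$ is exactly $n$ whenever $k\ge2$, and the threshold for EF1 with three agents is exactly $3$. We do not settle whether $n$-connectivity gives EF1 for $n\ge4$ agents with unrelated valuations, and our proof does not give a polynomial time algorithm.

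\section{Preliminaries}

\subsection{Fair Division Definitions}

All graphs are finite and simple, and $V$ denotes the vertex set of $G$. A set of vertices is \emph{connected} if it is empty or induces a connected subgraph. A valuation $f_i$ is \emph{monotone} if $S\subseteq T$ implies $f_i(S)\le f_i(T)$. A \emph{connected allocation} is a partition $X=(X_1,\dots,X_n)$ of $V$ into connected sets, where agent $i$ receives $X_i$.

\begin{definition}
A connected allocation is EF$k$ if for all agents $i,j$ there is a set $R\subseteq X_j$ with $|R|\le k$ such that $X_j\setminus R$ is connected and $f_i(X_i)\ge f_i(X_j\setminus R)$. A graph \emph{guarantees} EF$k$ for $n$ agents if it has such an allocation for every choice of $n$ monotone valuations.
\end{definition}

This notion is written EF$k_{\mathrm{outer}}$ in \cite{IZ}. Our allocations have a stronger property, in that all agents can remove the same goods. It is a connected form of the hidden-goods notion of Hosseini et al.\ \cite{Hosseini}.

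\begin{definition}
A connected allocation is \emph{envy-free up to} a set $H\subseteq V$ if for all agents $i,j$, the set $X_j\setminus H$ is connected and $f_i(X_i)\ge f_i(X_j\setminus H)$.
\end{definition}

If in addition every bundle contains at most $k$ vertices of $H$, then the allocation is EF$k$.

\subsection{Connectivity Definitions}

A graph is \emph{$n$-connected} if it has more than $n$ vertices and cannot be disconnected by deleting fewer than $n$ of them.

Fix distinct vertices $r_1,\dots,r_n$, called \emph{roots}. A \emph{state} is a tuple $Y=(Y_1,\dots,Y_n)$ of disjoint connected sets, not all empty, such that $r_j\in Y_j$ whenever $Y_j\neq\emptyset$. We call $Y_j$ \emph{piece $j$}. Pieces are not yet assigned to agents, and the root of an empty piece may lie in another piece. A vertex that lies in no piece is \emph{free}. A state is \emph{complete} if it has no free vertex, and \emph{proper} if it has no empty piece. We write $Y\le Z$ if $Y_j\subseteq Z_j$ for all $j$.

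A \emph{$d$-flag} is a sequence of states $Y^0<Y^1<\dots<Y^d$. A \emph{top flag} is an $(n-1)$-flag whose first state has at most $n-1$ free vertices. The number of free vertices drops at every step of a flag. Hence in a top flag, $Y^0$ has exactly $n-1$ free vertices, each step adds one vertex to one piece, and $Y^{n-1}$ is complete.

The \emph{favorite} $\fav_i(Y)$ of agent $i$ is the index $j$ for which the triple $(f_i(Y_j),|Y_j|,j)$ is lexicographically largest. By monotonicity, a favorite piece is never empty. Enlarging a piece raises its triple and leaves the other triples alone, which gives the following \emph{switching rule}:
\begin{equation}\label{eq:switch}
\text{if $Z$ is obtained from $Y$ by enlarging piece $j$, then }\ \fav_i(Z)\in\{\fav_i(Y),\,j\}.
\end{equation}

\subsection{Preliminary Examples}

We begin with two obstructions. The first is an instance of the cutset obstruction of \cite{CZ,IZ}, and it proves part 3 of Theorem \ref{thm:intro}.

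\begin{lemma}\label{lem:lower}
Let $n\ge2$, $k\ge1$ and $N=(n-1)(k+2)$. The $(n-1)$-connected graph $K_{n-1,N}$ has no connected EF$k$ allocation among $n$ agents with the valuation $f(S)=|S|$.
\end{lemma}

\begin{proof}
Some bundle misses the side of size $n-1$. It is connected, so it has at most one vertex. The other $n-1$ bundles contain at least $N$ vertices together, so one of them has at least $k+2$. That bundle is still envied after any $k$ vertices are removed.
\end{proof}

The second obstruction shows that it is not enough to be a subdivision of a highly connected graph. As with the subdivided $K_4$ obstructions in \cite{Zeng}, a 0-1 valuation rules out a whole family of subdivisions.

\begin{lemma}
Let $n\ge3$ and $k\ge1$, and subdivide every edge of $K_{2n-1}$ at least $kn$ times. The resulting graph does not guarantee EF$k$ for $n$ agents.
\end{lemma}

\begin{proof}
Call the $2n-1$ original vertices \emph{branch vertices}, and let every agent value a set by the number of branch vertices in it. Suppose $X$ is EF$k$. Some agent has value at most $1$. So every $X_j$ has a connected subset $Z_j$ with $|X_j\setminus Z_j|\le k$ and at most one branch vertex.

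Suppose that exactly $z$ of the sets $Z_j$ have no branch vertex. Then at least $(2n-1)-(n-z)\ge z+2$ branch vertices lie in no $Z_j$, and there are at least $\binom{z+2}{2}>z$ subdivided edges between them. A set $Z_j$ that meets one of these edges lies in its interior, and so has no branch vertex. Hence one of these edges meets no $Z_j$. It has more than $kn$ vertices, while at most $kn$ vertices lie outside $\bigcup_j Z_j$, a contradiction.
\end{proof}

All of our positive results will end with the next proposition. It says that the agents may choose their favorites in different states, provided that these states are close together.

\begin{proposition}[Rounding]\label{prop:round}
Let $Y\le Z$ be states with $Z$ complete, and let $H$ be the set of free vertices of $Y$. Let $\pi$ be a permutation of $[n]$ such that for every agent $i$, we have $\pi(i)=\fav_i(W)$ for some state $W$ with $Y\le W\le Z$. Then the allocation $X_i=Z_{\pi(i)}$ is envy-free up to $H$, and every bundle contains exactly one root.
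\end{proposition}

\begin{proof}
Every piece of $Z$ contains a favorite piece of some state, so it is nonempty and contains its own root. For each $j$, the set $X_j\setminus H=Y_{\pi(j)}$ is connected. Finally, if $W$ is the state given for agent $i$, then
\[
f_i(X_i)\ge f_i(W_{\pi(i)})\ge f_i(W_{\pi(j)})\ge f_i(Y_{\pi(j)})=f_i(X_j\setminus H).\qedhere
\]
\end{proof}

\subsection{Related Work}

The positive results on paths \cite{Bilo,Igarashi} adapt the Sperner's lemma approach to cake cutting \cite{Su}, with the vertices under the knives temporarily hidden. Our free vertices play the same role. Sun and Li \cite{SL} treat the corresponding problem for chores. Cutset obstructions are developed in \cite{IZ,CZ}, and Bousquet et al.\ \cite{BCTZ} have recently continued the study of EF1 on non-traceable graphs. Bei et al.\ \cite{BILS} relate vertex connectivity to maximin shares for two agents. To our knowledge, no earlier work derives an EF$k$ guarantee for three or more agents with different valuations from vertex connectivity alone.

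The closest result in graph theory is the Gy\H{o}ri--Lov\'asz theorem \cite{Gyori,Lovasz}, which partitions an $n$-connected graph into $n$ connected pieces with prescribed roots and sizes. It has vertex-weighted versions \cite{CKLRSV,CCI}, and a polynomial time algorithm was found recently \cite{HJKM}. These theorems balance the pieces with respect to one additive weight, whereas we need to satisfy $n$ different monotone functions at once.

We borrow two tools and prove the forms that we need. Lemmas \ref{lem:link} and \ref{lem:generate} are a relative version of Lov\'asz's homology theorem \cite{Lovasz}, proved along the lines of Bj\"orner, Korte and Lov\'asz \cite{BKL}. The use of a product of simplices to handle several Sperner labelings, and of an uneven target point to control how often each label occurs, is due to Meunier and Su \cite{MS}, following work of Babson \cite{Babson}. What we add is their combination on the poset of states, together with the observation that the switching rule turns a bound on labels into a bound on the number of goods to be removed.

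\section{The Connectivity Threshold for Almost Envy-Free Division}

We prove the following stronger form of parts 1 and 2 of Theorem \ref{thm:intro}.

\begin{theorem}\label{thm:main}
Let $n\ge2$, let $G$ be $n$-connected, let $r_1,\dots,r_n$ be distinct vertices, and let $f_1,\dots,f_n$ be monotone. There is a connected allocation with exactly one root in each bundle that is envy-free up to a set $H$ of at most $n-1$ vertices, such that:
\begin{enumerate}
\item every bundle contains at most two vertices of $H$;
\item if $n\le3$, or if $n-1$ of the valuations are equal, every bundle contains at most one vertex of $H$.
\end{enumerate}
\end{theorem}

The bound on $|H|$ is best possible. If only $n-1$ goods have positive value, some agent receives none of them, and so all of them must lie in $H$. The theorem also does not choose which agent receives which root.

The plan resembles Zeng's treatment of 3-connected graphs \cite{Zeng}. There, the parity of a cycle is a linear functional on the cycle space. Tutte's theorem \cite{Tutte} says that 3-connectivity makes this space generated by induced non-separating cycles. So if any cycle is odd then one of these special cycles is odd, and that cycle can be analyzed directly. We take the same three steps in a different space. We show that $n$-connectivity lets every cycle of flags be rewritten in terms of top flags. We then build a parity functional from the valuations and find one cycle on which it is odd. It follows that some top flag is odd, and we read the allocation off that flag.

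For the rest of the section, $G$ is $n$-connected and the roots are fixed. Let $C_d$ be the $\mathbb{Z}_2$-vector space whose basis is the set of $d$-flags that end in a proper state. Any other flag is treated as zero. The boundary map $\partial:C_d\to C_{d-1}$ sends a flag to the sum of the flags obtained by deleting one state. This is the chain complex of the poset of states relative to the subposet of states that are not proper, so $\partial\partial=0$. A \emph{cycle} is an element $z\in C_{n-1}$ with $\partial z=0$.

One cycle is easy to write down. For nonempty $S\subseteq[n]$, let $\rho(S)$ be the state in which piece $j$ is $\{r_j\}$ for $j\in S$ and is empty otherwise. Let
\[
z_0=\sum_{S_1\subset S_2\subset\dots\subset S_n=[n]}\big(\rho(S_1)<\dots<\rho(S_n)\big),
\]
where $|S_t|=t$ for each $t$. Deleting the last state of one of these flags gives zero. Deleting any other state gives a flag that arises exactly twice. So $z_0$ is a cycle.

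The flags of $z_0$ allocate almost nothing, so we want to push them upward. To do this we look at the states above a given state $Y$. For $d\ge-1$, let $C_d^Y\subseteq C_{d+1}$ be spanned by the flags that begin with $Y$. Let $\partial^Y$ be the part of $\partial$ that deletes a state other than $Y$.

We will use a standard fact about the order complex $\Delta(P)$ of a finite poset $P$, whose simplices are the chains of $P$. If $g:P\to P$ is order-preserving, $g\circ g=g$, and $g(Z)\le Z$ for all $Z$, then $\Delta(g(P))$ is a deformation retract of $\Delta(P)$ \cite[Section 10]{Bjorner}.

\begin{lemma}\label{lem:link}
Let $Y$ be a state with at least $n$ free vertices. If $w\in C^Y_{n-2}$ and $\partial^Yw=0$, then $w=\partial^Yu$ for some $u\in C^Y_{n-1}$.
\end{lemma}

\begin{proof}
A \emph{move} is a pair $(v,j)$ in which $v$ is free in $Y$, and either $v$ has a neighbor in $Y_j$, or $Y_j=\emptyset$ and $v=r_j$. Let $A$ be the set of vertices that occur in a move. We claim that $|A|\ge n$. The set $U=\bigcup_jY_j$ is nonempty, and every free vertex with a neighbor in $U$ lies in $A$. Either these are all of the free vertices, or they separate $U$ from some other free vertex. In both cases there are at least $n$ of them.

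Let $K$ be the simplicial complex whose faces are the sets of moves that use distinct vertices. Performing all the moves of a nonempty face gives a state above $Y$. In this way the nonempty faces of $K$, ordered by inclusion, form a subposet of $P=\{Z:Z>Y\}$.

For $Z\in P$, let $g(Z)$ be obtained from $Y$ by performing every move $(v,j)$ with $v\in Z_j$. There is at least one such move. Indeed, take $j$ with $Z_j\ne Y_j$. If $Y_j$ is empty, then $(r_j,j)$ is such a move. Otherwise, since $Z_j$ is connected, some vertex of $Z_j\setminus Y_j$ has a neighbor in $Y_j$. The same reasoning shows that $g(Z)$ and $Z$ have the same empty pieces. The map $g$ is order-preserving and idempotent, it satisfies $g(Z)\le Z$, and its image is the poset of nonempty faces of $K$.

Let $P_0\subseteq P$ consist of the states that are not proper. If $Y$ is proper, then $P_0$ is empty and $(C^Y,\partial^Y)$ computes the reduced homology of $\Delta(P)$. Otherwise it computes the homology of the pair $(\Delta(P),\Delta(P_0))$. Apply the fact above to $P$ and to $P_0$, and recall that the order complex of the poset of nonempty faces is the barycentric subdivision. It follows that $C^Y$ has the same homology as the chain complex $B$ spanned by those faces of $K$ that yield a proper state. The empty face is included in $B$ when $Y$ is proper.

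A face yields a proper state exactly when it contains $R=\{(r_j,j):Y_j=\emptyset\}$. If some member of $R$ is not a move, then $B=0$ and we are done. Otherwise, a basis element of $B$ consists of $R$ together with at most one move for each vertex $v\in A$ not used by $R$. Writing $M_v$ for the nonempty set of moves that use $v$, we see that $B$ is, up to a shift in dimension by $|R|$, the tensor product of the two-term complexes
\[
\mathbb{Z}_2^{M_v}\longrightarrow\mathbb{Z}_2,
\]
where each move is sent to $1$. These maps are onto. By the K\"unneth formula, the homology of $B$ lies entirely in the dimension of the faces with $|A|$ moves, which is $|A|-1\ge n-1$. In particular, it vanishes in dimension $n-2$.
\end{proof}

This gives our substitute for Tutte's theorem.

\begin{lemma}[Generation by Top Flags]\label{lem:generate}
For every cycle $z$, there is a $u\in C_n$ such that $z+\partial u$ is a sum of top flags.
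\end{lemma}

\begin{proof}
We may assume $z\ne0$. Among the states that occur in $z$, let $Y$ have the most free vertices. If it has at most $n-1$, then $z$ is already a sum of top flags.

Otherwise, let $w$ be the sum of the flags of $z$ that contain $Y$. By the choice of $Y$, each of them begins with $Y$, so $w\in C^Y_{n-2}$. The terms of $\partial z$ that contain $Y$ add up to $\partial^Yw$, so $\partial^Yw=0$. By Lemma \ref{lem:link}, $w=\partial^Yu$ for some $u\in C^Y_{n-1}\subseteq C_n$. The chain $\partial u$ is the sum of $w$ and of flags whose states all lie strictly above $Y$. Hence $z+\partial u$ is a cycle in which $Y$ no longer occurs, and every newly introduced state has fewer free vertices than $Y$. Repeating this removes the states with the most free vertices one at a time, so the process ends.
\end{proof}

We now build the parity functional. A \emph{labeling} is a function $\varphi$ that assigns to each state $Y$ the index of one of its nonempty pieces. For example, each $\fav_i$ is a labeling. Fix labelings $\varphi_1,\dots,\varphi_m$.

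A \emph{staircase} of a flag $Y^0<\dots<Y^d$ is a sequence of pairs $(i,\ell)$ that starts at $(1,0)$, ends at $(m,d)$, and increases one coordinate by $1$ at each step. It has $m+d$ entries. We call $i$ the \emph{row} of the entry $(i,\ell)$, $\ell$ its \emph{level}, and $\varphi_i(Y^\ell)$ its \emph{label}. One can picture the flag being played out in time, with the labelings taking turns to watch it. For example, when $m=3$ and $d=2$, the staircase $(1,0),(1,1),(2,1),(3,1),(3,2)$ lets the first labeling watch the first step and the third labeling watch the second step.

Let $\Pi=\Delta^{m-1}\times\Delta^{n-1}$ be the product of two standard simplices, and let $D=m+n-2$ be its dimension. To an entry with row $i$ and label $j$, associate the vertex $(e_i,e_j)$ of $\Pi$. Call a point $p$ in the interior of $\Pi$ \emph{generic} if it is not in the convex hull of any $D$ or fewer vertices of $\Pi$. Generic points are dense in $\Pi$. Fix a generic point $p$, and say that a list of entries \emph{covers} $p$ if $p$ is in the convex hull of the associated vertices. Since all coordinates of $p$ are positive, such a list uses every row and every label.

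For an $(n-1)$-flag $F$, let $\omega(F)\in\mathbb{Z}_2$ be the parity of the number of staircases of $F$ that cover $p$. If the last state of $F$ is not proper, then some piece is empty throughout $F$ and is never a label, so $\omega(F)=0$. Therefore $\omega$ extends to a linear map $C_{n-1}\to\mathbb{Z}_2$.

\begin{lemma}[Parity]\label{lem:parity}
We have $\omega(\partial u)=0$ for every $u\in C_n$, and $\omega(z_0)=1$.
\end{lemma}

\begin{proof}
Let $F$ be an $n$-flag. Each staircase of $F$ has $D+2$ entries. We first claim that the number of ways to delete one entry and be left with a list covering $p$ is $0$ or $2$.

Let $\Sigma$ be the set of weight vectors that express $p$ as a convex combination of the $D+2$ associated vertices, and suppose $\Sigma\neq\emptyset$. Since $p$ is generic, every member of $\Sigma$ has at most one zero coordinate. Also, the vertices affinely span a space of dimension $D$, as otherwise Carath\'eodory's theorem would contradict genericity. So $\Sigma$ is the intersection of a line with the simplex of weight vectors. Each end of $\Sigma$ is determined by a nonconstant coordinate reaching zero. Because no point of $\Sigma$ has two zero coordinates, the ends are distinct, no coordinate vanishes on the whole line, and only the two ends have a zero coordinate. These two coordinates are different, which proves the claim.

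Now add up these even numbers over all staircases of $F$. A deleted entry is of one of three kinds.
\begin{itemize}
\item It is a corner, where the staircase changes direction. The remaining list then arises from exactly two staircases, so these terms cancel.
\item It is the only entry in its row. The remaining list then misses a row and does not cover $p$.
\item It is the only entry at its level $\ell$. The remaining list is then a staircase of the flag obtained by deleting $Y^\ell$, and each such staircase arises exactly once.
\end{itemize}
The total is therefore $\omega(\partial F)$ modulo $2$, and so $\omega(\partial F)=0$.

For the second statement, identify $\rho(S)$ with the barycenter of the face $S$ of $\Delta^{n-1}$. The flags of $z_0$ are then the facets of the barycentric subdivision of $\Delta^{n-1}$, and their staircases are the facets of the standard staircase triangulation of its product with $\Delta^{m-1}$. Sending each entry to its associated vertex defines a piecewise affine map $\Pi\to\Pi$. Since $\varphi_i(\rho(S))\in S$, this map takes every face of $\Pi$ into itself. The straight-line homotopy to the identity thus keeps the boundary of $\Pi$ inside the boundary, so the map has degree $1$. The generic point $p$ is a regular value, and it has one preimage for each staircase that covers it. Hence the number of these staircases is odd.
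\end{proof}

Putting the two parts together gives a Sperner-type lemma for $n$-connected graphs.

\begin{lemma}\label{lem:sperner}
Let $\varphi_1,\dots,\varphi_m$ be labelings, and let $\alpha\in\mathbb{R}_{>0}^m$ and $\beta\in\mathbb{R}_{>0}^n$ have the same sum. There are a top flag, a staircase of it, and nonnegative weights on the entries of the staircase, such that the entries in row $i$ have total weight $\alpha_i$ for every $i$, and the entries with label $j$ have total weight $\beta_j$ for every $j$.
\end{lemma}

\begin{proof}
Scale $\alpha$ and $\beta$ to have sum $1$. We need a staircase of a top flag that covers the point $(\alpha,\beta)\in\Pi$. Let $p$ be generic. By Lemma \ref{lem:generate}, some $z_0+\partial u$ is a sum of top flags. By Lemma \ref{lem:parity}, $\omega(z_0+\partial u)=1$. By linearity, some top flag $F$ has $\omega(F)=1$, so one of its staircases covers $p$. The points covered by staircases of top flags form a finite union of closed sets. This union contains every generic point, so it is all of $\Pi$.
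\end{proof}

Taking $m=1$, we obtain the following special case.

\begin{corollary}\label{cor:one}
For every labeling, there is a top flag whose $n$ states have $n$ different labels.
\end{corollary}

We now turn to the allocations, starting with the case where the agents nearly agree. This also covers $n=2$.

\begin{lemma}\label{lem:same}
Part 2 of Theorem \ref{thm:main} holds if $f_1=\dots=f_{n-1}$.
\end{lemma}

\begin{proof}
Apply Corollary \ref{cor:one} to $\fav_1$ to get a top flag $Y^0<\dots<Y^{n-1}$. The favorite changes at every step. By \eqref{eq:switch}, the piece that grows from $Y^{\ell-1}$ to $Y^\ell$ is therefore $\fav_1(Y^\ell)$. These indices are all different, so no piece grows twice.

Assign the piece $\fav_n(Y^{n-1})$ to agent $n$, and assign the other pieces to the other agents in any way. Every piece is the favorite of agents $1,\dots,n-1$ in some state of the flag, so Proposition \ref{prop:round} applies with $Y=Y^0$ and $Z=Y^{n-1}$. The set $H$ consists of the $n-1$ vertices added along the flag, and each bundle contains at most one of them.
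\end{proof}

For three agents with different valuations, we let the agents vote. Two majorities among three agents always overlap, and this lets the majority inherit the switching rule.

\begin{lemma}\label{lem:three}
Part 2 of Theorem \ref{thm:main} holds if $n=3$.
\end{lemma}

\begin{proof}
Call a state \emph{split} if the three agents have three different favorites in it. A split state is proper. Suppose some split state has at most two free vertices, and can be extended to a complete state by adding at most one vertex to each piece. Then Proposition \ref{prop:round} finishes the proof. So assume that there is no such state.

It follows that every split state has at least two free vertices, since a single free vertex can be added to a neighboring piece. Consider a split state $Y$ with exactly two free vertices $a$ and $b$. Both have degree at least $3$, so both have a neighbor in some piece. By our assumption, they cannot be added to different pieces. Hence only one piece contains a neighbor of $a$ or $b$, and there is a unique complete state $Y^*$ above $Y$.

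Define a labeling $\varphi$ as follows. If $Y$ is not split, let $\varphi(Y)$ be the piece that is the favorite of at least two agents. If $Y$ is split and has two free vertices, let $\varphi(Y)=\varphi(Y^*)$, which is defined because $Y^*$ is not split. For the remaining split states, let $\varphi(Y)=1$. Corollary \ref{cor:one} gives a top flag $Y^0<Y^1<Y^2$ with three different labels. The states $Y^1$ and $Y^2$ are not split, as they have fewer than two free vertices. Neither is $Y^0$, since otherwise $Y^2=(Y^0)^*$ would have the same label as $Y^0$.

For $\ell\in\{1,2\}$, some agent belongs to the majority in both $Y^{\ell-1}$ and $Y^\ell$. That agent switches from $\varphi(Y^{\ell-1})$ to $\varphi(Y^\ell)$, so by \eqref{eq:switch} the piece that grows is $\varphi(Y^\ell)$. Thus the two steps enlarge different pieces.

Join an agent to a piece if that piece is the agent's favorite in some state of the flag. Every piece is joined to at least two agents, and every agent is joined to some piece. By Hall's theorem there is a perfect matching, and Proposition \ref{prop:round} gives the allocation.
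\end{proof}

For general $n$ there need not be a majority, so we give every agent a row of the staircase. The difficulty is that all $n-1$ steps of a flag could enlarge the same piece, which would give only EF$(n-1)$. We prevent this by choosing $\beta$ so that no label can occur more than twice.

\begin{lemma}\label{lem:general}
Part 1 of Theorem \ref{thm:main} holds for every $n\ge2$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:sperner} with $m=n$, $\varphi_i=\fav_i$, and
\[
\alpha=(1,\dots,1),\qquad \beta=\Big(1+\frac1n,\ \dots,\ 1+\frac1n,\ \frac1n\Big).
\]
Both vectors have sum $n$. We obtain a top flag $Y^0<\dots<Y^{n-1}$ and a weighted staircase with $2n-1$ entries.

Each row has total weight $1$. Each label $j<n$ has total weight greater than $1$, so it occurs in at least two different rows. The label $n$ has positive weight, so it occurs at least once. This already accounts for $2(n-1)+1=2n-1$ entries, which is all of them. Hence every label occurs at most twice, and no label occurs twice in the same row.

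Next we bound the growth of each piece. For each $\ell\in[n-1]$, there is a row $i$ such that both $(i,\ell-1)$ and $(i,\ell)$ belong to the staircase. These two entries have different labels, so agent $i$ changes favorite between $Y^{\ell-1}$ and $Y^\ell$. By \eqref{eq:switch}, the label of $(i,\ell)$ is the piece that grows at this step. Different steps give different entries, so a piece cannot grow more often than it occurs as a label. Thus every piece grows at most twice.

It remains to assign the pieces. For a set $I$ of agents, let $N(I)$ be the set of labels that occur in their rows. Comparing weights gives
\[
|I|\le\sum_{j\in N(I)}\beta_j\le|N(I)|+\frac{n-1}{n},
\]
and so $|N(I)|\ge|I|$. By Hall's theorem, there is a permutation $\pi$ such that $\pi(i)$ is the favorite of agent $i$ in some state of the flag. Apply Proposition \ref{prop:round} with $Y=Y^0$ and $Z=Y^{n-1}$. The allocation is envy-free up to the set $H$ of the $n-1$ vertices added along the flag, and every bundle contains at most two of them.
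\end{proof}

Lemmas \ref{lem:same}, \ref{lem:three} and \ref{lem:general} prove Theorem \ref{thm:main}, and with Lemma \ref{lem:lower} they prove Theorem \ref{thm:intro}. Since $|H|\le n-1$, fewer than half of the bundles ever need their second removal. We conclude with the resulting threshold.

\begin{corollary}
Let $n\ge2$, $c\ge1$ and $k\ge1$, and suppose that $k\ge2$ or $n\le3$. Then every $c$-connected graph guarantees EF$k$ for $n$ agents if and only if $c\ge n$.
\end{corollary}

\begin{proof}
If $c\ge n$, then every $c$-connected graph is $n$-connected, and Theorem \ref{thm:main} applies. If $c<n$, then the graph in Lemma \ref{lem:lower} is $c$-connected and does not guarantee EF$k$.
\end{proof}

\end{document}
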